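# Weyl law for the statistical ensemble of scale-free random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-lying spectrum of diffusion on random tree graphs is determined, amplitudes included. A kinetic term is added to the saddle-point equation of the tree ensemble. The resulting differential equation is proved to give the free energy of a Gaussian field on a single random tree, with an error bound valid for every size and every sequence of degrees. In the generic and scale-free phases this yields the asymptotic value of the $k$th eigenvalue for all $1\ll k\ll N$, and of the return probability throughout the scaling range of times. The constant in the Weyl law of the Brownian and stable continuum trees is identified. The crossover to the crumpled phase is also described.

## I. INTRODUCTION

Diffusion is one of the simplest probes of a random geometry. The relaxation of a branched polymer, the vibrations of a percolation cluster and the return of a walker to its starting point are all governed by the small eigenvalues of a Laplacian. Their distribution is usually summarized by one exponent, the spectral dimension $d_s$.

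Burda, Correia and Krzywicki [1] classified the geometries of random trees whose degree distribution falls like $n^{-\beta}$. Building on [2], they found $d_s=4/3$ for $\beta>3$ and $d_s=2(\beta-1)/(2\beta-3)$ for $2<\beta<3$. They expected $d_s=2$ in the crumpled phase. The subject has since been developed along two lines:

- One can take the *infinite tree* first. The first two values of $d_s$ have been proved in this setting [3,4]. In the crumpled phase, Jonsson and Stefánsson [5] showed that the annealed dimension, if it exists, is $2(\beta-1)$. These works determine exponents, not amplitudes.

- One can take the *continuum limit* first. Croydon and Hambly [6] proved a Weyl law for the Brownian and stable trees, with a constant that they did not evaluate. For a tree with $N$ nodes, this concerns the $k$th eigenvalue when $N\to\infty$ before $k\to\infty$.

In this paper we work with the finite tree and make no assumption about its degrees. The main result, eq. (3), expresses the determinant of the massive Laplacian through an ordinary differential equation. Exponents, amplitudes and crossover functions follow from it.

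The equation is introduced in Sec. II and the error bound is proved in Sec. III. In Sec. IV we obtain the spectrum in the ensemble of [1]. Sec. V deals with the onset of the crumpled phase. In Sec. VI we bound the generic amplitude and identify the constant of [6]. Sec. VII contains a summary and some open questions.

Several ingredients are borrowed. The recursion for effective masses was applied to these trees by Destri and Donetti [7], who obtained the generic scaling function numerically. Integral equations for the density of states appear in [8], where near-critical scaling is also studied numerically. Nonlinear differential equations for Laplace transforms of admittances go back to the theory of resistor trees near the percolation threshold [9], and they occur rigorously for conductances in [10]. The metric geometry of trees with prescribed degrees is studied in [11]. To our knowledge, the uniform bound (3) and the asymptotic laws derived from it are new.

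## II. MINIFIELD THEORY WITH A KINETIC TERM

We consider planted trees. These have an external root and $N$ further labeled nodes, with degrees satisfying $\sum_v n_v=2N-1$. In the ensemble of [1] the degrees have the balls-in-boxes weight $\prod_v t_{n_v}$, and all trees with the same degrees are equally likely. Until Sec. IV the degrees are fixed and arbitrary, and $P_n$ is the fraction of the $N$ nodes that have degree $n$.

Let $D={\rm diag}(n_v)$, and let $\Delta$ be the Laplacian with a Dirichlet condition at the root. The walk absorbed at the root has transition matrix $1-D^{-1}\Delta$. Let $\omega_1\le\dots\le\omega_N$ be the eigenvalues of $D^{-1}\Delta$, and let $\mathcal N(\omega)$ count those not exceeding $\omega$. By interlacing, freeing the root changes $\mathcal N$ by at most one. Define

$$F(s)=\log\frac{\det(\Delta+sD)}{\det\Delta}=\sum_k\log\Big(1+\frac{s}{\omega_k}\Big).\tag{1}$$

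The trees of [1] are generated by the saddle-point equation $\Phi=\lambda\sum_n t_n\Phi^{n-1}$ of a zero-dimensional "minifield" theory. We let $\Phi$ depend on a variable $q\ge0$ and consider

$$\Phi-q\Phi''=H(q)\equiv\sum_nP_nh_n(q),\qquad h_n(q)=e^{-nsq}\,\Phi(q)^{n-1},\tag{2}$$

with $\Phi(0)=1$ and $0\le\Phi\le1$.

**Main result.** *Eq. (2) has a unique solution. Put $f(s)=-\Phi'(0)$. There is an absolute constant $C$ such that, for every $N$, every degree sequence and every $0<s\le1$,*

$$E\,\big|F(s)-Nf(s)\big|\;\le\;2Ns+C\,\big[1+Nf(s)\big]^{8/9}.\tag{3}$$

Thus $F/Nf\to1$ whenever $f\gg s$ and $f\gg1/N$. In this section and the next, $C$ denotes absolute constants whose value may change.

We first explain the origin of (2). Give the link from $v$ to its parent a resistance $r_v$, keep $D$ unchanged, and call the resulting quantities $\Delta_r$ and $F_r$. Gaussian elimination from the leaves gives

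$$F_r=\sum_v\log(1+r_vX_v),\qquad X_v=sn_v+\sum_{w\ {\rm child\ of}\ v}Y_w,\qquad Y_v=\frac{X_v}{1+r_vX_v}.\tag{4}$$

Summing the recursion over the nodes, one obtains

$$\sum_v r_vX_vY_v=\sum_v(X_v-Y_v)\le2Ns.\tag{5}$$

Now let the $r_v$ be independent exponential variables of mean one. Integration by parts gives

$$E_r\,h(r)-h(0)=E_r\,h'(r).\tag{6}$$

Since $\partial Y_v/\partial r_v=-Y_v^2$, the choices $h=\log(1+r_vX_v)$ and $h=Y_v$ yield

$$\tilde F\equiv E_rF_r=\sum_vE_rY_v,\qquad\sum_vE_rY_v^2\le2Ns.\tag{7}$$

Randomizing the resistances costs little. The entry $(v,w)$ of $\Delta_r^{-1}$ is the total resistance of the links common to the paths from $v$ and $w$ to the root. It is linear in $r$, so $F_r=\log\det(1+sD^{1/2}\Delta_r^{-1}D^{1/2})$ is concave in $r$. Hence

$$0\le F-\tilde F\le\sum_vE_r[(1-r_v)y_v],\qquad y_v=\partial F_r/\partial r_v .$$

A link is a rank-one perturbation. Therefore $y_v=1/(r_v+\rho_v+1/X_v)\le Y_v$, where $\rho_v\ge0$ is the diagonal Green function at the parent of $v$ with the link removed. Eq. (6) with $h=r_vy_v$ gives

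$$E_r[(1-r_v)y_v]=E_r[r_vy_v^2]\le E_r[r_vX_vY_v].$$

By (5), every tree satisfies

$$0\le F-\tilde F\le2Ns.\tag{8}$$

Next consider a Galton–Watson tree in which a node has $n-1$ children with probability $P_n$. The mean number of children is $1-1/N$, so the mean size is finite. Let $X,Y$ be the variables (4) at its top node, and put $\Phi(q)=Ee^{-qY}$. Then $H(q)=Ee^{-qX}$, and (6) with $h=e^{-qY}$ is exactly (2). In particular, $f=EY$ is continuous and increasing in $s$.

The difference $d$ of two solutions of (2) obeys $qd''=\chi(q)d$ with $\chi\ge0$, because $\sum(n-1)P_n<1$. Thus $|d|$ is convex, bounded and zero at the origin, so it vanishes. This proves uniqueness.

We shall need a few estimates. One has $EX\le f+2s$, so that $EY^2=EX-f\le2s$. Also $X\ge s$, and Jensen's inequality gives $f\ge s/(1+s)$. Writing $u=1-\Phi$, we get

$$s/2\le f\le\sqrt{2s},\qquad fq-sq^2\le u(q)\le fq.\tag{9}$$

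Introduce $\psi_n(u)=(1-u)^{n-1}-1+(n-1)u$, which is non-negative and non-decreasing in $n$, and

$$\psi(u)=\sum_nP_n(1-u)^{n-1}-1+u=\frac uN+\sum_nP_n\psi_n(u).\tag{10}$$

On $[0,1]$ the function $\psi$ is convex and increasing. The ratio $\psi(u)/u^2$ is non-increasing, because each $\psi_n''$ is. Eq. (2) becomes

$$qu''=\psi(u)-J,\qquad J=\sum_nP_n(1-e^{-nsq})\Phi^{n-1}.\tag{11}$$

Since $u$ is concave,

$$\psi(u(q))\le J\le2sq.\tag{12}$$

The natural scales are $q_*=f/s$ and $u_*=f^2/s\le2$. Observe that $J\ge(1-e^{-sq})\Phi$ and $-qu''=E[qY^2e^{-qY}]\le f/e$. If $u_*\le1/4$, then $f\le1/2$ and $u(q_*)\le u_*$. Evaluating (11) at $q_*$ gives

$$\psi(u_*)\ge\Big(\frac9{16}-\frac1e\Big)f\ge\frac f6\qquad\text{if }u_*\le\frac14 .\tag{13}$$

These estimates already fix the order of magnitude of $f$. For $s\le P_1^2$, define $\xi\in(0,1]$ by $\psi(\xi)^2=s\xi$. At $q=q_*/2$, eqs. (9) and (12) give $\psi(u_*/4)\le f=\sqrt{su_*}$. Since $\psi(u)/u$ is non-decreasing, this implies $u_*\le16\xi$. In the same way (13) implies $u_*\ge\xi/36$, which is trivial if $u_*>1/4$. Hence

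$$\tfrac16\,\psi(\xi)\le f(s)\le4\,\psi(\xi).\tag{14}$$

If $\psi(u)$ is of order $u^{1/(1-\gamma)}$, then $f$ is of order $s^{1/(1+\gamma)}$. Thus (14) extends the relation $d_s=2/(1+\gamma)$ of [1,2] to arbitrary degrees and to each scale separately.

## III. TREES WITH GIVEN DEGREES

We now compare the finite tree with the Galton–Watson tree. Put

$$\Lambda=Nf,\qquad\delta=\Lambda^{-1/3},\qquad L=\frac1{\delta u_*}=\frac{\delta^2Ns}{f}\le2\delta^2N .$$

Assume for the moment that $\Lambda$ exceeds a large absolute constant $\Lambda_0$. Let $0<q\le q_*$ and $1\le k\le L$. Choose $k$ distinct nodes $v_1,\dots,v_k$ uniformly at random. We shall show that

$$E\,e^{-q(Y_{v_1}+\dots+Y_{v_k})}\le\Phi(q)^k+C\delta ku_*,\qquad\big|Ee^{-qY_{v_1}}-\Phi(q)\big|\le C\delta u_*.\tag{15}$$

*Exploring the tree.* Give each node $n_v-1$ numbered slots for its children. The tree is obtained by filling all $N-1$ slots with distinct nodes, uniformly among the fillings without cycles. The remaining node is joined to the root.

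A partial filling with $K$ components has $K-1$ free slots. Each slot can receive the top node of any of the other $K-1$ components. By induction there are $(K-1)!$ completions (cf. [12]). The occupant of any chosen slot is therefore uniform among its $K-1$ candidates.

Given $z\ge0$ and $r>0$, let $Z$ be the sum of a Poisson$(z/r)$ number of independent exponential variables of mean $r$. Then

$$Ee^{-xZ}=e^{-zx/(1+rx)}.\tag{16}$$

This is the Ray–Knight kernel for local times [13]. When $r$ is exponential of mean one, (16) gives $E\,H(Z)=\Phi(z)$.

Start with $k$ virtual slots, each labeled $q$. At each step take a free slot with a positive label $z$, using the virtual slots first. Draw $r$ and $Z$, and reveal the occupant. The virtual slots receive $v_1,\dots,v_k$.

- If the occupant $v$ is new, set $r_v=r$ and $Z_v=Z$, and label its slots $Z$.
- Otherwise it is one of the $v_i$. Call this a collision, and discard $r$ and $Z$.

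The exploration ends when no free slot has a positive label. After $j$ steps, let $S$ be the set of nodes seen and $W_j$ the number of their free slots. Define

$$\Pi_j=\exp\Big(-s\sum_{v\in S}n_vZ_v\Big),\qquad M_j=\Pi_j\prod\Phi({\rm label}).$$

The product runs over these free slots and the unused virtual ones. Thus $M_0=\Phi(q)^k$, and the final value of $M_j$ is the final value $\Pi_\infty$ of $\Pi_j$.

Fix the tree, the $v_i$ and the resistances, and integrate out the $Z_v$ from the leaves with (16). The mean of $\Pi_\infty$ is $\exp(-q\sum_iY'_{v_i})$, where $Y'$ is computed from (4) after detaching every $v_i$ from its parent. One has $Y'_{v_i}\le Y_{v_i}$, with equality when $k=1$. So (15) will follow from

$$\big|E\Pi_\infty-\Phi(q)^k\big|\le C\delta ku_*.\tag{17}$$

Rank the nodes by decreasing degree. Let $\tau$ be the first time at which the exploration ends or one of the following occurs:

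(a) $j=m\equiv\lfloor\delta N/8\rfloor$.

(b) $W_j\ge L$.

(c) For some $\ell\ge1$, at least $\ell$ nodes of $S$ have rank below $\ell/\delta$.

Before $\tau$, at most $\delta x$ nodes of $S$ have rank $\le x$, for every $x$. Summation by parts then gives, for every non-negative non-decreasing function $\varphi$,

$$\sum_{v\in S}\varphi(n_v)\le\delta N\sum_nP_n\varphi(n).\tag{18}$$

Counting slots shows that $W_j-k\le\sum_{v\in S}(n_v-2)\le W_j$. Before $\tau$ this sum is therefore at most $L$ in absolute value.

*The drift of $M_j$.* Let $j<\tau$. Given $Z$, the next step replaces the factor $\Phi(z)$ by a factor with mean $(1-p)H_S(Z)+p$. Here $p\le2k/N$ is the collision probability, and $H_S$ is the average of $h_{n_v}$ over the unseen nodes:

$$H_S-H=\frac1{N-|S|}\sum_{v\in S}(H-h_{n_v}).$$

With $u=u(Z)$ and all other functions of $q$ evaluated at $Z$,

$$H-h_n=(n-2)u+[\psi(u)-J]-\psi_n(u)+(1-e^{-nsZ})\Phi^{n-1}.$$

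Sum over $S$. By (9), the first term contributes at most $LfZ=\delta^2NsZ$ in absolute value. By (12) and (18), each of the other three contributes at most $2\delta NsZ$. We also have the trivial bound $|H_S-H|\le2|S|/N\le\delta$.

For the collisions, $1-H(Z)\le\min(1,5fZ)$ and $p\le2\delta^2s/f\le4\delta^2$. Altogether,

$$\big|(1-p)H_S(Z)+p-H(Z)\big|\le C\delta\,(1-e^{-sZ}).$$

The remaining factors of $M_j$ are at most $\Pi_j$. Given $Z$, the occupant is new with probability at least $1/2$, and then $\Pi_{j+1}\le e^{-sZ}\Pi_j$. Denoting by $E_j$ the expectation given the first $j$ steps, we obtain

$$|E_jM_{j+1}-M_j|\le C\delta\,E_j(\Pi_j-\Pi_{j+1}).$$

The right side telescopes. Let $\mathcal B$ be the event that the exploration has not ended at time $\tau$. Off this event $M_\tau=\Pi_\infty$, so

$$|E\Pi_\infty-\Phi(q)^k|\le C\delta(1-E\Pi_\infty)+\Pr(\mathcal B).$$

Since $1-\Phi(q)^k\le ku_*$ and $\delta$ is small, this implies

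$$|E\Pi_\infty-\Phi(q)^k|\le C\delta ku_*+2\Pr(\mathcal B).\tag{19}$$

*The probability of stopping early.* Event (a) has probability at most $E\tau/m$.

During the first $k$ steps $W_j$ does not decrease, and $EW_k\le k$. Afterwards the unseen nodes carry $K-1-W_j$ slots, so the mean increment of $W_j$ is $-W_j/(K-1)\le0$. The maximal inequality for supermartingales bounds the probability of (b) by $k/L=\delta ku_*$.

For (c), fix $\ell$. Each of the first $m$ steps finds a new node of rank below $\ell/\delta$ with conditional probability at most $p_\ell=2\ell/(\delta N)$. The first such node is found by time $\tau$ with probability at most $p_\ell E\tau$. Another $\ell-1$ follow by time $m$ with conditional probability at most $(mp_\ell)^{\ell-1}/(\ell-1)!$. Here $mp_\ell\le\ell/4$, and $\sum_\ell\ell^\ell4^{1-\ell}/(\ell-1)!$ converges because $e<4$. Thus

$$\Pr(\mathcal B)\le\delta ku_*+\frac{C\,E\tau}{\delta N}.\tag{20}$$

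Since $\delta^3Nf=1$, eq. (17) follows from (19) and (20) once we show that

$$E\tau\le\frac{Cku_*}{\delta f}.\tag{21}$$

Suppose first that $u_*\le1/4$. Put $w=1/L=\delta u_*$. By (13) and the monotonicity of $\psi(u)/u^2$, one has $\psi(w)\ge\delta^2f/6$. For $k\le j<\tau$, eqs. (10) and (18) give

$$E_j(1-w)^{W_{j+1}-W_j+1}=1-w+\frac{wW_j+\sum_{v\notin S}\psi_{n_v}(w)}{K-1}\ge1-w+\frac{\psi(w)}2 .$$

We used $W_j\ge1$ and $K-1\le N$. Before $\tau$ we have $(1-w)^{W_j}\ge1/4$, so this quantity grows on average by at least $\psi(w)/8$ per step. Its total mean growth after time $k$ is at most $E[1-(1-w)^{W_k}]\le kw$. Hence $E\tau\le k+8kw/\psi(w)$. This proves (21), because $u_*/f\ge1/2$.

Suppose next that $u_*>1/4$. For each $d$, a uniform node has on average at most one descendant at distance $d$, since every node has at most one ancestor at that distance. Take $d=\lceil1/(\delta f)\rceil$. The mean number of steps at distance at most $d$ below the $v_i$ is at most $k(d+1)$.

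A deeper step requires a node at distance $d$ with $Z_v>0$. The kernels (16) compose by adding resistances. A given such node therefore has $Z_v>0$ with probability at most $E[q/(r_0+\dots+r_d)]=q/d$. Hence

$$E\tau\le k(d+1)+mkq/d .$$

Now $q\le2/f$ gives $mq\le1/(\delta f)^2$, and (21) follows again. This completes the proof of (15).

*Self-averaging.* Put $\eta=\Lambda^{-1/9}$, $q=\eta q_*$, $u=u(q)$ and $k=\lceil1/u\rceil$. By (9), $\eta(1-\eta)u_*\le u\le\eta u_*$. Thus $u$ is small and $k\le L$. Define

$$\hat u=\frac1N\sum_v(1-e^{-qY_v}).$$

The second bound in (15) gives $|E\hat u/u-1|\le C\eta^2$.

Next, $(1-\hat u)^k$ is the mean of $\exp(-q\sum Y)$ over $k$ independent uniform nodes. Dropping repeated nodes increases this mean, and the mean number of repetitions is at most $k^2/N$. The first bound in (15) gives

$$E(1-\hat u)^k\le(1-u)^k+uk^2/N+C\delta ku_*\le(1-u)^k+C\eta^2 .$$

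The function $(1-x)^k$ is convex on $[0,1]$, and its second derivative on $[0,u]$ is at least $1/(Cu^2)$. Subtracting its tangent at $x=u$, we find $E(1-\hat u/u)_+^2\le C\eta^2$. Together with the bound on the mean, this gives $E|\hat u/u-1|\le C\eta$.

By (7), the mean of $|N^{-1}\sum_vY_v-\hat u/q|$ is at most $qs=\eta f$. By (9), $|u/q-f|\le\eta f$. Therefore

$$E|\tilde F-Nf|\le E\Big|\sum_vY_v-Nf\Big|\le C\Lambda^{8/9}.\tag{22}$$

It remains to treat $\Lambda<\Lambda_0$, where we need only $E\tilde F\le C$. If $Nf(1)\ge\Lambda_0$, increase $s$ until $\Lambda=\Lambda_0$, and use (22) and the monotonicity of $\tilde F$. Otherwise $N<2\Lambda_0$ by (9), and $\tilde F\le N\sqrt{2s}$ by (7). Adding (8), we obtain (3).

## IV. SPECTRUM OF SCALE-FREE TREE GRAPHS

Consider degree sequences with $N\to\infty$. Suppose there are positive numbers $a,b$, depending on $N$, such that

$$a\to0,\qquad\frac ba\to0,\qquad Nb\to\infty,\qquad\frac{\psi(ax)}b\to\Psi(x)\in(0,\infty)\quad\text{for all }x>0.\tag{23}$$

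By convexity the last convergence is locally uniform. Set $s_0=b^2/2a$, $s=\sigma s_0$ and $U_N(x)=u(xa/b)/a$.

Eq. (12) bounds $U_N$ on compact sets, and $EY^2\le2s$ gives $|U_N''|\le\sigma$. Every subsequence therefore has a further subsequence along which $U_N$ and $U_N'$ converge locally uniformly.

To find the limit of $J$, write $1-y=e^{-sq}\Phi$ at $q=xa/b$, so that $y=O(a)$. Then

$$2\ge\frac J{sq}\ge\sum_nnP_n(1-y)^n\ge(1-y)^2\,[2-\psi'(y)].$$

By convexity $\psi'(y)=O(b/a)\to0$. Thus $J/b\to\sigma x$, and every limit $U$ obeys

$$xU''=\Psi(U)-\sigma x,\qquad U(0)=0,\qquad U\ge0\ \text{concave}.\tag{24}$$

This problem has only one solution. If $d$ is the difference of two solutions, then $d''$ has the sign of $d$, so $|d|$ is convex. If $d$ is not identically zero, $|d|$ grows at least linearly. Convexity of $\Psi$ gives $x|d''|\ge\Psi(|d|)$, and then $|d|$ grows at least quadratically. This is impossible for a difference of non-negative concave functions.

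Consequently $f/b\to g(\sigma)\equiv U'(0)$. After division by $Nb$, both error terms in (3) vanish, and

$$F(\sigma s_0)/Nb\to g(\sigma)\quad\text{in probability}.\tag{25}$$

Let $\nu_N$ put mass $1/Nb$ at each point $\omega_k/s_0$. The left side of (25) is concave in $\sigma$, with derivative $\int d\nu_N(x)/(x+\sigma)$. Pass to a subsequence on which (25) holds almost surely for all rational $\sigma$. The measures $d\nu_N/(1+x)$ are then bounded on the compact interval $[0,\infty]$. Each of their limits gives a representation

$$g'(\sigma)=g_\infty+\int_{[0,\infty)}\frac{d\nu(x)}{x+\sigma},\qquad g_\infty\ge0.\tag{26}$$

A Stieltjes transform determines its measure, so $\nu$ is unique and non-random. We conclude that *under (23), at every continuity point of $\nu$,*

$$\mathcal N(xs_0)/Nb\to\nu[0,x]\quad\text{in probability}.\tag{27}$$

Likewise $\int e^{-x}d\nu_N\to\int e^{-x}d\nu$. The same subsequence argument allows random degrees, with (23) holding in probability.

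For $\Psi(U)=U^\alpha$, $1<\alpha\le2$, rescaling (24) gives $g=g_\alpha\sigma^\theta$ and $\nu[0,x]=A_\alpha x^\theta$. Here

$$\theta=\frac\alpha{2\alpha-1},\qquad A_\alpha=\frac{\sin\pi\theta}\pi\,g_\alpha,\tag{28}$$

and $g_\alpha>0$ is the initial slope of the non-negative concave solution of

$$xU''=U^\alpha-x,\qquad U(0)=0.\tag{29}$$

We now return to the ensemble of [1], in its generic or scale-free phase. The degrees are distributed as independent variables conditioned on $\sum n_v=2N-1$. Their common law is the bulk distribution $\bar P_n\propto t_n\Phi_0^n$, where $\Phi_0$ is chosen to make the mean equal to two. Only values of $N$ compatible with the constraint are considered.

Let $\bar\psi=\sum\bar P_n\psi_n$, and write $\simeq$ when a ratio tends to one. Then $\bar\psi(u)\simeq cu^\alpha$ as $u\to0$ in the following cases:

(i) $\bar P$ has finite positive variance $2c$, and $\alpha=2$.

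(ii) $\bar P_n\simeq Bn^{-\beta}$ with $2<\beta<3$. Then $\alpha=\beta-1$ and $c=B\,\Gamma(1-\beta)$.

We claim that $\psi(u)/\bar\psi(u)\to1$ in probability whenever $u\to0$ and $N\bar\psi(u)\to\infty$. First take independent degrees, and fix a large $R$. The nodes with $n\le R/u$ have $\psi_n(u)\le R$. Their contribution to (10) has variance at most $R\bar\psi/N=o(\bar\psi^2)$. The other nodes contribute on average at most $u\sum_{n>R/u}n\bar P_n$. As $u\to0$, this is a fraction of $\bar\psi$ that is arbitrarily small for large $R$. The term $u/N$ is negligible.

To restore the constraint we use the local limit theorem [14]. Let $\Sigma_N$ be the sum of $N$ independent degrees, and let $B_N$ be its scale of fluctuation. The theorem gives $\sup_x\Pr(\Sigma_N=x)=O(1/B_N)$. It also shows that $\Pr(\Sigma_N=2N-1)$ is of exact order $1/B_N$. Each half of the conditioned sequence therefore has a bounded density with respect to independent degrees. Applying the preceding argument to both halves proves the claim.

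We may thus use (27) with $b=ca^\alpha$ and $s_0=\omega$. *In cases (i) and (ii), whenever $\omega\to0$ and $N\omega^\theta\to\infty$, one has in probability*

$$\mathcal N(\omega)\simeq N A_\alpha\,c^{\,1-2\theta}(2\omega)^\theta .\tag{30}$$

*Equivalently, for every sequence $k\to\infty$ with $k/N\to0$,*

$$\omega_k\simeq\frac{c^{1/\alpha}}2\Big(\frac k{A_\alpha N}\Big)^{2-1/\alpha}.\tag{31}$$

The return probability averaged over the starting node is $p(T)=N^{-1}\sum_k(1-\omega_k)^T$. A tree is bipartite, so the spectrum is symmetric about $\omega=1$. Taking $s_0=1/T$, we obtain, *in probability, for even $T$ with $1\ll T\ll N^{1/\theta}$,*

$$p(T)\simeq2\,\Gamma(1+\theta)\,A_\alpha\,c^{\,1-2\theta}\,(2/T)^\theta .\tag{32}$$

The exponent $2\theta$ is the spectral dimension of [1].

The argument also covers $\beta=3$, where $\bar\psi(u)\simeq\frac B2u^2\log(1/u)$. Take $b=\bar\psi(a)$. Eq. (30) then holds with $\alpha=2$ and $c=\frac B6\log(1/\omega)$, provided $\omega\to0$ and its right side diverges.

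## V. CROSSOVER TO THE CRUMPLED PHASE

Start from case (ii) and increase $t_1$, so that the normalized weights become $(1-\epsilon)\bar P_n+\epsilon\,\delta_{n,1}$. Their mean is $2-\epsilon$, and the singular node of [1] appears. As $N\to\infty$, each $P_n$ converges in probability to the corresponding weight [15, Theorem 7.11]. Therefore, at fixed $u>0$,

$$\psi(u)\to\epsilon u+(1-\epsilon)\bar\psi(u).$$

Choose

$$a=(\epsilon/c)^{1/(\alpha-1)},\qquad b=\epsilon a,\qquad s_0=\epsilon^2a/2 .$$

A diagonal argument shows that (27) holds in the limit $N\to\infty$ followed by $\epsilon\to0$, with $\Psi(U)=U+U^\alpha$. The crossover function $\nu[0,x]$ thus depends only on $\beta$. We now find its two limits.

For large $\sigma$, put $U(x)=\sigma^{2\theta-1}V(y)$ with $y=\sigma^{1-\theta}x$. Then

$$yV''=V^\alpha+\sigma^{\theta-1}V-y,\qquad V^\alpha\le y,\qquad|V''|\le1 .$$

Compactness and uniqueness, as in Sec. IV, give $g\simeq g_\alpha\sigma^\theta$. In particular $g_\infty=0$.

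For small $\sigma$, put $V=\sigma x-U$. This function is non-negative and convex, and it obeys $xV''-V=-U^\alpha$. The function $w(x)=\int_0^\infty e^{-t-x/t}dt$ satisfies $xw''=w$ and $w(0)=1$. Multiply the equation for $V$ by $w/x$ and integrate by parts:

$$\sigma-g(\sigma)=V'(0)=\int_0^\infty w(x)\,U(x)^\alpha\,\frac{dx}x .$$

Since $U\le\sigma x$, we have $V'(0)=O(\sigma^\alpha)$. Moreover $V''\le V/x\le V'$, so $V'(x)\le V'(0)e^x$ and $U/\sigma\to x$. Dominated convergence gives

$$\sigma-g(\sigma)\simeq\Gamma(\alpha)\Gamma(\alpha+1)\,\sigma^\alpha .\tag{33}$$

Both asymptotic relations can be differentiated, because $g$ is concave. Near zero, (26) and (33) give

$$\int\frac{d\nu(x)}{x(x+\sigma)}=\frac{1-g'(\sigma)}\sigma\simeq\Gamma(\alpha+1)^2\sigma^{\alpha-2}.$$

Karamata's Tauberian theorem for Stieltjes transforms [16, Sec. 1.7], applied at infinity and at zero, now yields

$$\nu[0,x]\simeq\begin{cases}A_\alpha\,x^{\theta},&x\to\infty,\\[4pt]\dfrac{\sin\pi(\alpha-1)}\pi\,\Gamma(\alpha)\Gamma(\alpha+1)\,x^{\alpha},&x\to0.\end{cases}\tag{34}$$

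The spectral dimension crosses over from $2(\beta-1)/(2\beta-3)$ to $2(\beta-1)$ at times of order $\epsilon^{-(2\beta-3)/(\beta-2)}$. The second value agrees with the exponent found at the root in [5]. The value $2$ expected in [1] is what one would read off the term of $g$ linear in $\sigma$, but that term does not govern the density of small eigenvalues.

## VI. THE GENERIC AMPLITUDE AND CONTINUUM TREES

The constant $g_2$ can be bounded by hand, using positivity of moments in the spirit of [17]. Since $U'$ is a limit of Laplace transforms of positive measures, it is one itself. The numbers $m_k=(-1)^{k-1}U^{(k)}(0)$, $k\ge1$, are its moments. They are finite, because iterating $U''=x(U/x)^2-1$ shows that $U$ is smooth up to the origin. Eq. (29) gives

$$m_1=g_2,\qquad m_2=1,\qquad m_{k+1}=\frac1k\sum_{i=1}^{k-1}\binom ki m_im_{k-i}\quad(k\ge2).$$

With $z=g_2^3$, the numbers $g_2^{k-2}m_k$ for $k=1,\dots,8$ are

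$$1,\quad1,\quad z,\quad2z,\quad z\big(2z+\tfrac32\big),\quad8z^2,\quad z^2\big(\tfrac{22}3z+13\big),\quad z^2(48z+9).$$

The Hankel matrices $(m_{i+j+1})_{i,j\ge0}$ and $(m_{i+j+2})_{i,j\ge0}$ are positive semidefinite. Their leading minors of order three give $3/2\le z\le1+\sqrt7/4$. Those of order four give

$$80z^3-256z^2+414z-333\ge0,$$

$$1600z^4-10304z^3+17376z^2-6552z-2187\ge0 .$$

The cubic is increasing, and it is negative at $z=1.59$. The quartic is negative at $z=1.63$ and decreases on $[1.63,1.67]$. Hence $1.59<z<1.63$, and

$$1.167<g_2<1.177,\qquad0.321<A_2<0.325.\tag{35}$$

Consider now the stable continuum tree of unit mass with branching mechanism $u^\alpha$. Normalize its Dirichlet form so that resistance equals distance. Croydon and Hambly [6] proved that the number of eigenvalues below $\mu$ is almost surely asymptotic to a non-random constant times $\mu^\theta$.

Take an aperiodic $\bar P$ as in (i) or (ii), and let $\mathcal C_i$ be the successive heights along the contour of the discrete tree. The contour visits $v$ exactly $n_v$ times. The nonzero eigenvalues of the matrix whose entry $(i,j)$ is the minimum of $\mathcal C$ between $i$ and $j$ are therefore the $1/\omega_k$.

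By Duquesne's theorem [18], $(cN)^{1/\alpha}N^{-1}\mathcal C_{2Nt}$ converges in law, in the uniform topology, to the height function of the continuum tree. The rescaled matrix thus converges, as an integral kernel, to the Green kernel of that tree with a Dirichlet condition at the root. Uniform convergence of kernels implies convergence of eigenvalues. For each fixed $k$, it follows that $2c^{-1/\alpha}N^{2-1/\alpha}\omega_k$ converges in law to the $k$th continuum eigenvalue $\mu_k$.

Letting $k$ grow slowly with $N$ in (31) gives $\mu_k\simeq(k/A_\alpha)^{1/\theta}$. The boundary condition changes the counting function by at most one. Hence *the Weyl constant of the stable tree is $A_\alpha$.* For the Brownian tree coded by twice the normalized excursion, which corresponds to $c=1/2$, the constant is $2^{1/3}A_2$. It lies between $0.405$ and $0.409$.

## VII. SUMMARY AND DISCUSSION

### A. Connected tree graphs

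The free energy of a Gaussian field on a uniform tree with given degrees is described by the single equation (2), with an error bound independent of the degrees. In the generic and scale-free phases, this determines the $k$th eigenvalue to leading order for all $1\ll k\ll N$.

As an illustration, take the two-parameter family of [1], in which $t_n\propto n^{-\beta}$ for $n>1$ and $t_1$ is adjusted to lie on the scale-free line. One has $B=1/[\zeta(\beta-1)-\zeta(\beta)]$. For $2<\beta<3$, eqs. (30)–(32) hold with $c=B\,\Gamma(1-\beta)$. For $\beta>3$ they hold with $\alpha=2$ and

$$c=\tfrac B2\,[\zeta(\beta-2)-3\zeta(\beta-1)+2\zeta(\beta)].$$

For uniform labeled trees $c=1/2$, and $T^{2/3}p(T)$ tends to $4\Gamma(5/3)A_2$, which lies between $1.16$ and $1.18$.

Two limitations should be noted. We have no closed form for $g_\alpha$, which is characterized by (29). Also, deep in the crumpled phase $f$ is of order $s$, so the first error term in (3) hides the singular part of $F$. Our results for that phase concern the neighborhood of the transition.

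### B. More general questions

*1. Fluctuations.* We do not expect the exponent $8/9$ in (3) to be optimal. It would be interesting to know whether it can be lowered to $1/2$ for all degree sequences.

*2. Weighted connections.* The comparison (8) holds for every tree, and hence also in the model with degree-dependent link weights proposed in [1]. The exploration of Sec. III uses the uniform filling of slots, and we have not extended it to that model.

*3. Graphs with cycles.* Adding $\ell$ links changes $\Delta-\omega D$ by a matrix of rank at most $2\ell$. Eq. (31) therefore survives the addition of any $o(k)$ links to the tree. Ensembles with an extensive number of cycles require other methods.
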